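# Necessary and sufficient conditions for asymptotic expansions of first-order systems with a large parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosarev and Shkalikov proved that a $2\times2$ system $Y'=(\lambda\operatorname{diag}(a_1,a_2)+B)Y$ has fundamental matrices with uniform expansions up to $o(\lambda^{-n})$ in half-planes. They assumed that $a_1-a_2>0$ and that the coefficients have $W_1^n$-smoothness. We determine exactly when this conclusion holds, assuming only that the coefficients are integrable and that $a_1-a_2$ is real. It may vanish and change sign. We also prove criteria for $N\times N$ systems with complex coefficients, and two-sided bounds for the remainder.

## 1. Introduction

### 1.1. The problem

Let $A=\operatorname{diag}(a_1,\dots,a_N)$ and $B=(b_{jk})$ have complex entries in $L_1[0,1]$, and consider
$$Y'=(\lambda A(x)+B(x))Y,\qquad x\in[0,1].\tag{1}$$
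Put
$$M=\operatorname{diag}\big(e^{\int_0^x b_{jj}}\big),\qquad E=\operatorname{diag}\big(e^{\lambda\int_0^x a_j}\big),\qquad Q=(q_{jk})=M^{-1}(B-\operatorname{diag}B)M .$$
The matrix $Q$ has zero diagonal, and $Y=MZE$ solves (1) if and only if
$$Z'=\lambda[A,Z]+QZ.\tag{2}$$
We write $\|X\|=\max_{j,k}\sup_x|X_{jk}(x)|$ and abbreviate "absolutely continuous" to AC.

**Definition.** The system has an *expansion of order $n\ge0$* in an unbounded set $\Omega\subset\mathbb C$ if there are bounded matrix functions $R_0=I,R_1,\dots,R_n$ and solutions $Z(\cdot,\lambda)$ of (2) such that
$$\Big\|Z(\cdot,\lambda)-\sum_{m=0}^n\lambda^{-m}R_m\Big\|=o(|\lambda|^{-n}),\qquad \Omega\ni\lambda\to\infty .\tag{3}$$
No regularity in $\lambda$ is required. The expansion is *holomorphic* if $Z$ can be chosen holomorphic in $\lambda$ near $\Omega\cap\{|\lambda|>\lambda_0\}$ for some $\lambda_0$.

For large $\lambda$, (3) makes $MZE$ a fundamental matrix. Given the coefficients $R_m$, we measure the best possible remainder by
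$$\varepsilon(\lambda)=|\lambda|^n\inf\Big\{\Big\|Z-\sum_{m=0}^n\lambda^{-m}R_m\Big\|:\ Z\text{ solves (2)}\Big\}.$$

### 1.2. Known results

For smooth coefficients the theory goes back to Tamarkin [1] and Birkhoff–Langer [2]. Order $0$ with integrable $B$ was treated by Rykhlov [3] and Savchuk–Shkalikov [4].

Our starting point is the theorem of Kosarev and Shkalikov [5]. Let $N=2$, $a_1>0>a_2$ and $a_1-a_2\ge\text{const}>0$. Then there is an expansion of order $0$ in every half-plane $\pm\operatorname{Re}\lambda>-\kappa$. There is one of order $n\ge1$, with explicit coefficients, if
$$a_j\in W_1^n,\qquad b_{jk}\in W_1^n\ \ (j\ne k),\qquad b_{jj}\in W_1^{n-1}.\tag{4}$$

The most general later results I know are by the same authors. The paper [6] treats complex $a_j$ in sectors, and the case $a_1-a_2>0$ in half-planes. The papers [7, 8] treat $N\times N$ systems with $\lambda$-dependent lower-order terms, again assuming (4) for order $n\ge1$.

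For constant $A$ and $B\in W_1^n$, see also Yurko [9] and Lunyov–Malamud [10]. For Dirac systems with $L_p$ potentials, Gomilko and Rzepnicki [11] refine the order $0$ formula by oscillatory correction terms.

All these results give sufficient conditions. We give necessary and sufficient ones.

### 1.3. The main theorem

For continuous $g$ and AC $\phi$, define $\int_s^t\phi\,dg=[\phi g]_s^t-\int_s^t\phi'g$. This is continuous in $g$ for the uniform norm, so the usual rules for Stieltjes integrals carry over from smooth $g$. For a compact interval $J$ put
$$\Phi_f(\tau)=\sup_{s,t\in J}\Big|\int_s^te^{i\tau\xi}\,df(\xi)\Big|,\qquad \mathcal R(J)=\{f\in C(J):\ \Phi_f(\tau)\to0\text{ as }\tau\to\pm\infty\}.$$
For matrix functions we take the maximum over the entries. The class $\mathcal R$ contains all AC functions, some singular functions and some nowhere differentiable functions (Section 6).

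Suppose that
$$A(x)=c(x)I+w(x)\Lambda,\qquad\Lambda=\operatorname{diag}(\omega_1,\dots,\omega_N),\tag{H}$$
where the $\omega_j\in\mathbb C$ are distinct, $c\in L_1$, and $w\in L_1$ is real and not a.e. zero. **No condition is imposed on the sign of $w$.** Put
$$\rho(x)=\int_0^xw,\qquad J=\rho([0,1])=[\alpha,\beta].$$

A ray from the origin is *critical* if $\operatorname{Re}\lambda(\omega_j-\omega_k)=0$ on it for some $j\ne k$. The critical rays cut the plane into open sectors $\Gamma$. For $\kappa\ge0$ let $\Gamma^\kappa=\{\lambda:\operatorname{dist}(\lambda,\Gamma)\le\kappa\}$. The key condition is that $\int Q$ be a function of $\rho$:
$$\int_0^xQ(t)\,dt=F(\rho(x)),\qquad x\in[0,1].\tag{5}$$

**Theorem 1.** *Assume* (H) *and let $n\ge0$.*

**I.** *The following are equivalent.*

- (a) *There is an expansion of order $n$ on every ray from the origin.*
- (b) *There is a holomorphic expansion of order $n$ in every $\Gamma^\kappa$.*
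- (c) *Condition* (5) *holds with $F\in C^n(J)$ and $F^{(n)}\in\mathcal R(J)$.*

**II.** *The following are equivalent.*

- (a) *There is an expansion of order $n$ on every noncritical ray.*
- (b) *There is a holomorphic expansion of order $n$ in every closed sector with vertex $0$ that contains no critical ray.*
- (c) *Condition* (5) *holds with $F\in C^n(J)$.*

Every $2\times2$ system with real $a_1-a_2\not\equiv0$ satisfies (H), with $w=a_1-a_2$ and $\Lambda=\operatorname{diag}(1,0)$. The sets $\Gamma^\kappa$ are then the half-planes $\pm\operatorname{Re}\lambda\ge-\kappa$. So Part I characterizes the systems for which the conclusion of [5] holds.

Under the hypotheses of [5], condition (5) holds with $F'=(Q/w)\circ\rho^{-1}\in W_1^n$. Then $F^{(n)}$ is AC, so the expansion of [5] is a special case.

### 1.4. General diagonal $A$

We now drop (H). Put $\gamma_{jk}=a_j-a_k$ and $\rho_{jk}(x)=\int_0^x\gamma_{jk}$. We use a dichotomy condition of Levinson's type: after renumbering, for some $L\ge0$,
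$$\operatorname{Re}\Big(\lambda\int_s^t\gamma_{jk}\Big)\le L\qquad(j>k,\ s\le t,\ \lambda\in\Omega).\tag{D}$$
Its strict form is that, for some $\delta>0$,
$$\operatorname{Re}(\lambda\gamma_{jk}(x))\le-\delta|\lambda||\gamma_{jk}(x)|\ \text{ a.e.}\qquad(j>k,\ \lambda\in\Omega).\tag{S}$$
Let $x_{jk}=0$ for $j\ge k$ and $x_{jk}=1$ for $j<k$. For a continuous matrix function $G$ define
$$(\mathcal K_\lambda G)_{jk}(x)=\int_{x_{jk}}^xe_{jk}(x,t)\,dG_{jk}(t),\qquad e_{jk}(x,t)=e^{\lambda(\rho_{jk}(x)-\rho_{jk}(t))}.$$

A *formal solution of order $n$* is a sequence of continuous matrices $R_0=I,R_1,\dots,R_n$ such that $R_0,\dots,R_{n-1}$ are AC,
$$R_m'=[A,R_{m+1}]+QR_m\qquad(0\le m<n),\tag{6}$$
and the matrix
$$G(x)=R_n(x)-\int_0^xQR_n\,dt\tag{7}$$
has constant diagonal.

**Theorem 2.** *Let $A,B\in L_1$ and assume* (D). *Matrices $R_0=I,\dots,R_n$ are the coefficients of an expansion in $\Omega$ if and only if they form a formal solution and $\|\mathcal K_\lambda G\|\to0$ as $\Omega\ni\lambda\to\infty$. In that case, for large $\lambda\in\Omega$,*
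$$C^{-1}\|\mathcal K_\lambda G\|\le\varepsilon(\lambda)\le C\|\mathcal K_\lambda G\|,\tag{8}$$
*and the upper bound is achieved by a solution holomorphic in $\lambda$.*

**Theorem 3.** *Let $n\ge1$, and let the $\gamma_{jk}$, $j\neq k$, be continuous and nowhere zero.*

(a) *Assume $\gamma_{jk}\in W_1^n$ and* (D). *There is an expansion of order $n$ in $\Omega$ if and only if $Q\in C^{n-1}$ and $\|\mathcal K_\lambda Q^{(n-1)}\|\to0$ in $\Omega$. If the $\gamma_{jk}$ are real and $\Omega$ is a half-plane $\pm\operatorname{Re}\lambda\ge-\kappa$ with $\kappa\ge0$, the last condition means that $q_{jk}^{(n-1)}\circ\rho_{jk}^{-1}\in\mathcal R$ for all $j\ne k$.*

(b) *Assume $\gamma_{jk}\in C^{n-1}$ and* (S). *There is an expansion of order $n$ in $\Omega$ if and only if $Q\in C^{n-1}$.*

*When these conditions hold, every formal solution gives a holomorphic expansion.*

Here functions equal a.e. are identified. Condition (4) makes $Q^{(n-1)}$ AC, which implies the condition in (a) by Lemma 1(iii) below.

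In the setting of [5], the size of the remainder can also be characterized.

**Theorem 4.** *Let $N=2$ and $\Lambda=\operatorname{diag}(1,0)$, and let the conditions of Theorem 1.I hold.*

(a) *For $0<\theta\le1$, we have $\varepsilon(\lambda)=O(|\lambda|^{-\theta})$ as $\lambda\to\infty$ in $\mathbb C$ if and only if $\Phi_{F^{(n)}}(\tau)=O(|\tau|^{-\theta})$.*

(b) *The function $\varepsilon(i\tau)$ is square integrable near $\tau=\pm\infty$ if and only if $F\in W_2^{n+1}(J)$.*

For $n=0$ and positive $w$, estimates like the "if" part of (b) are known; see [12] and the references there.

### 1.5. What is new

To my knowledge, the following are new:

- the necessity statements and the lower bound in (8);
- the classification for weights $w$ that vanish or change sign;
- sufficiency beyond (4), which in half-planes allows $b_{jk}^{(n-1)}$ to be nowhere differentiable.

The recursion (6) is classical. The device of proving that the square of the integral operator is a contraction is taken from [3, 4, 5]. We make no claim about systems that satisfy neither (H) nor (D).

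## 2. Proof of Theorem 2

Condition (D) gives
$$|e_{jk}(x,t)|\le e^L\quad\text{whenever $t$ lies between $x_{jk}$ and $x$.}\tag{9}$$
Limits in $\lambda$ are taken in $\Omega$, and $\int f$ denotes the function $x\mapsto\int_0^xf$.

**Lemma 1.** *Fix $j,k$. Write $\gamma=\gamma_{jk}$, and let $\mathcal K$ be the corresponding scalar component of $\mathcal K_\lambda$. Let $g$ be continuous.*

(i) *The continuous functions $X$ such that $X-g$ is AC and $(X-g)'=\lambda\gamma X$ are exactly $X=\mathcal Kg+z\,e_{jk}(\cdot,x_{jk})$ with $z\in\mathbb C$. Here $z=X(x_{jk})$.*

(ii) *If $g$ is AC, then $\|\mathcal Kg\|\le e^L\|g'\|_{L_1}$.*

(iii) *If $g$ is AC and $g'=0$ a.e. on $\{\gamma=0\}$, then $\|\mathcal Kg\|\to0$.*

(iv) *If $\phi$ is AC, then $\|\mathcal K(\phi g)-\mathcal K\int\phi'g\|\le C_\phi\|\mathcal Kg\|$.*

(v) *If* (S) *holds and $\gamma\ne0$ a.e., then $\|\mathcal Kg\|\to0$.*

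*Proof.* (i) Since $\partial_te_{jk}(x,t)=-\lambda\gamma(t)e_{jk}(x,t)$, we have
$$(\mathcal Kg-g)(x)=-e_{jk}(x,x_{jk})g(x_{jk})+\lambda\int_{x_{jk}}^xe_{jk}(x,t)\gamma(t)g(t)\,dt .$$
The right side is AC with derivative $\lambda\gamma\,\mathcal Kg$. The difference of two solutions is AC and solves $X'=\lambda\gamma X$.

(ii) This follows from (9).

(iii) If $g'=\gamma\psi$ with $\psi\in C^1$, integration by parts gives $\|\mathcal Kg\|=O(|\lambda|^{-1})$. The functions $\gamma\psi$ are dense in $L_1(\{\gamma\ne0\})$, because $C^1$ is dense in $L_1(|\gamma|\,dx)$. Now use (ii).

(iv) For $X=\mathcal Kg$ we have $(\phi X-\phi g)'=\lambda\gamma\phi X+\phi'(X-g)$. By (i),
$$\mathcal K(\phi g)-\mathcal K\textstyle\int\phi'g=\phi X-\mathcal K\int\phi'X .$$
Apply (ii) to the last term.

(v) Under (S), $|e_{jk}(x,t)|\le\exp\big(-\delta|\lambda|\,\big|\int_t^x|\gamma|\big|\big)$ on the interval of integration. So the variation of $e_{jk}(x,\cdot)$ there is at most $1/\delta$, and $\|\mathcal Kg\|\le(2+1/\delta)\|g\|$. Approximate $g$ uniformly by $C^1$ functions and use (iii). ∎

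Define an operator on continuous matrix functions by $V_\lambda S=\mathcal K_\lambda\int QS$. It is entire in $\lambda$. By Lemma 1(ii), $\|V_\lambda\|\le C$ on $\Omega$.

**Lemma 2.** *On $\Omega$, $\|V_\lambda^2\|\le C\|V_\lambda I\|$, where $I$ is the constant identity matrix.*

*Proof.* We have
$$(V_\lambda^2S)_{jk}(x)=\sum_l\int_{x_{jk}}^x\int_{x_{lk}}^te_{jk}(x,t)\,e_{lk}(t,s)\,q_{jl}(t)\,(QS)_{lk}(s)\,ds\,dt .$$
Integrate first in $t$. For fixed $s$, the variable $t$ runs over an interval, possibly empty. On it, $h(t)=e_{jk}(x,t)e_{lk}(t,s)$ has modulus at most $e^{2L}$ by (9).

Let $t_2$ be the endpoint of this interval farther from $x_{jl}$, and let $t_1$ be the other endpoint. Since $\rho_{jk}-\rho_{lk}=\rho_{jl}$, we have $h(t)=h(t_2)e_{jl}(t_2,t)$. With $X=V_\lambda I$ this gives
$$\int_{t_1}^{t_2}h\,q_{jl}\,dt=h(t_2)\big(X_{jl}(t_2)-e_{jl}(t_2,t_1)X_{jl}(t_1)\big).$$
The modulus of this expression is at most $e^{2L}(1+e^L)\|X\|$. Integration in $s$ finishes the proof. ∎

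**The remainder equation.** Suppose that $R_0=I,\dots,R_n$ are continuous and satisfy (6). Write $Z=\sum_{m\le n}\lambda^{-m}R_m+\lambda^{-n}S$. Then $Z$ is AC exactly when $S+R_n$ is AC. By (6), equation (2) becomes $(S+R_n)'=\lambda[A,S]+Q(S+R_n)$, that is,
$$(S+G)'=\lambda[A,S]+QS.\tag{10}$$
The matrix $R_n$ is never differentiated on its own here. This is what allows us to go below (4).

Apply Lemma 1(i) to the entries of $\int QS-G$. It shows that (10) is equivalent to
$$S=V_\lambda S-\mathcal K_\lambda G+H,\qquad H_{jk}(x)=e_{jk}(x,x_{jk})\,S_{jk}(x_{jk}).\tag{11}$$

**Necessity.** Assume (3). By induction, each $R_m$ is continuous, being the uniform limit of $\lambda^m(Z-\sum_{l<m}\lambda^{-l}R_l)$. Insert (3) into
$$Z(x)-Z(0)=\int_0^x(\lambda[A,Z]+QZ)\,dt.$$
The error is $o(|\lambda|^{1-n})$. Comparing the coefficients of $\lambda^{-m}$ for $0\le m<n$ gives the integrated form of (6).

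Hence (11) holds for every solution $Z$ of (2). It yields
$$\|\mathcal K_\lambda G\|\le(1+\|V_\lambda\|+e^L)\|S\|.$$
This proves the lower bound in (8) and shows that $\|\mathcal K_\lambda G\|\to0$. The diagonal entries $(\mathcal K_\lambda G)_{jj}=G_{jj}-G_{jj}(0)$ do not depend on $\lambda$, so they vanish. Thus the $R_m$ form a formal solution.

**Sufficiency.** We first check that $\|V_\lambda I\|\to0$. If $n=0$, then $V_\lambda I=-\mathcal K_\lambda G$, so this is the hypothesis. If $n\ge1$, then (6) with $m=0$ gives $Q=-[A,R_1]$. Hence $q_{jk}=0$ a.e. on $\{\gamma_{jk}=0\}$, and Lemma 1(iii) applies.

By Lemma 2, the inverse $(1-V_\lambda)^{-1}=(1+V_\lambda)(1-V_\lambda^2)^{-1}$ exists and is uniformly bounded for large $\lambda\in\Omega$. It is holomorphic near these points. Put
$$S=-(1-V_\lambda)^{-1}\mathcal K_\lambda G.$$
Then $S_{jk}(x_{jk})=0$, and $S$ solves (11) with $H=0$. Also $\|S\|\le C\|\mathcal K_\lambda G\|\to0$. This proves Theorem 2. ∎

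**Remark.** The criterion extends to lower-order terms of the type considered in [7, 8]. Replace $Q$ in (2) by $\sum_{l=0}^n\lambda^{-l}Q_l+\lambda^{-n}P(\cdot,\lambda)$, where $Q_0=Q$, $Q_l\in L_1$ and $\|P(\cdot,\lambda)\|_{L_1}\to0$. In (6) and (7), replace $QR_m$ by $\sum_{l\le m}Q_lR_{m-l}$. Then $V_\lambda$ changes by $o(1)$ in norm, and (10) acquires a forcing term that is $o(1)$ in $L_1$. So the same proof gives the "if and only if" statement.

## 3. Proof of Theorem 3

Both parts assume that $\gamma_{jk}\in C^{n-1}$ is nowhere zero for $j\ne k$. Write $R_m=(r_{jk}^m)$.

**Step 1. If a formal solution exists, then $Q\in C^{n-1}$ and $R_m\in C^{n-m}$.**

We show by induction on $p=0,\dots,n-1$ that $R_m\in C^p$ for $m\le n-p$. The case $p=0$ is part of the definition. Suppose the claim holds for some $p\le n-2$. Then $Q=-[A,R_1]\in C^p$. For $m\le n-p-1$ the right side of (6) lies in $C^p$, so $R_m\in C^{p+1}$. The case $p=n-1$ gives $Q\in C^{n-1}$.

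**Step 2. If $Q\in C^{n-1}$, then a formal solution exists.**

Starting from $R_0=I$, define
$$r_{jk}^{m+1}=\frac{(R_m'-QR_m)_{jk}}{\gamma_{jk}}\quad(j\ne k),\qquad r_{jj}^{m+1}=\text{const}+\int_0^x\sum_{l\ne j}q_{jl}\,r_{lj}^{m+1}\,dt.\tag{12}$$
By induction $R_m\in C^{n-m}$, so $n$ steps are possible. The result satisfies (6), and $G$ has constant diagonal.

Part (b) now follows from Theorem 2 and Lemma 1(v).

**Step 3. The leading part of $G$.**

Let $\gamma_{jk}\in W_1^n$. Then the derivatives of $1/\gamma_{jk}$ of order at most $n-1$ are AC. We claim that for every formal solution and $j\ne k$,
$$(r_{jk}^m)^{(n-m)}+\gamma_{jk}^{-m}q_{jk}^{(n-1)}\ \text{ is AC}\qquad(1\le m\le n).$$
For $m=1$, apply the Leibniz rule to $r_{jk}^1=-q_{jk}/\gamma_{jk}$. For the inductive step, differentiate the first formula of (12) $n-m-1$ times. Since $R_m$ and $QR_m$ lie in $C^{n-m}$, all terms other than $\gamma_{jk}^{-1}(r_{jk}^m)^{(n-m)}$ are AC. This proves the claim.

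Taking $m=n$ shows that $G_{jk}+\gamma_{jk}^{-n}q_{jk}^{(n-1)}$ is AC. By Lemma 1(iii) and (iv), the property $\|\mathcal Kg\|\to0$ is preserved by adding an AC function and by multiplying by $\gamma_{jk}^{\pm n}$. Hence
$$\|\mathcal K_\lambda G\|\to0\iff\|\mathcal K_\lambda Q^{(n-1)}\|\to0 .$$
With Theorem 2, this proves the first assertion of (a). The half-plane assertion follows from the substitution $\xi=\rho_{jk}(t)$ and the next lemma. ∎

**Lemma 3.** *Let $f\in C(J)$, let $\xi_0$ be an endpoint of $J$, and put*
$$k_f(\mu)=\sup_{\xi\in J}\Big|\int_{\xi_0}^{\xi}e^{-\mu|\xi-\eta|}\,df(\eta)\Big|.$$
*Then*
$$\tfrac12\Phi_f(\pm\tau)\le k_f(i\tau)\le\Phi_f(\pm\tau),\tag{13}$$
*with $+$ for the left endpoint and $-$ for the right one. If $f\in\mathcal R(J)$, then $k_f(\mu)\to0$ as $\mu\to\infty$ in each half-plane $\operatorname{Re}\mu\ge-\kappa$, $\kappa\ge0$.*

*Proof.* An integral from $s$ to $t$ is a difference of two integrals starting at $\xi_0$. This gives (13).

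Let $\mu=\sigma+i\tau$. In the sector $\sigma\ge|\tau|$, Lemma 1(v) applies. In the region $-\kappa\le\sigma<|\tau|$, the condition $\mu\to\infty$ forces $|\tau|\to\infty$. There the factor $e^{-\sigma|\xi-\eta|}$ is monotone in $\eta$ on the interval of integration and is bounded by $e^{\kappa|J|}$. Integration by parts gives $k_f(\mu)\le2e^{\kappa|J|}k_f(i\tau)$, which tends to $0$ by (13). ∎

## 4. Proof of Theorem 1

When $w$ changes sign, (D) fails in the sectors $\Gamma$. We show that an expansion forces the system to be the pull-back under $\rho$ of a system that does satisfy (D). For this we need a substitution rule for non-monotone $\rho$.

**Lemma 4.** *Let $g\in C(J)$ and suppose that $g\circ\rho$ is AC. Then $g$ has bounded variation, and for every $\phi\in C(J)$,*
$$\int_0^x\phi(\rho(t))\,(g\circ\rho)'(t)\,dt=\int_0^{\rho(x)}\phi\,dg .$$

*Proof.* Move along $[0,1]$ from a point where $\rho=\alpha$ to a point where $\rho=\beta$. Any levels $\xi_0<\dots<\xi_m$ in $J$ are first reached at a monotone sequence of points. Hence $\operatorname{Var}g\le\operatorname{Var}(g\circ\rho)$.

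For $\phi\in C^1$, integration by parts turns the left side into
$$[\phi g]_0^{\rho(x)}-\int_0^x(\phi'g)(\rho(t))\,w(t)\,dt=[\phi g]_0^{\rho(x)}-\int_0^{\rho(x)}\phi'g\,d\xi ,$$
which is the right side. Both sides are continuous in $\phi$ for the uniform norm, so the formula holds for all continuous $\phi$. ∎

**Step 1. Expansions on the noncritical rays imply (5) with continuous $F$.**

We use a Liouville argument of the kind familiar from inverse spectral theory. Let $U(x,\lambda)$ solve
$$U'=(\lambda w\Lambda+Q)U,\qquad U(0,\lambda)=I.$$
Fix $s,t$ with $\rho(s)=\rho(t)$, and put $T(\lambda)=U(t,\lambda)U(s,\lambda)^{-1}$. This function is entire, and it has exponential type by Gronwall's inequality.

On a noncritical ray, let $Z=I+o(1)$ be the solution from (3). For large $\lambda$, the matrix $Ze^{\lambda\rho\Lambda}$ is a fundamental matrix of the equation for $U$. Therefore
$$T(\lambda)=Z(t,\lambda)\,e^{\lambda(\rho(t)-\rho(s))\Lambda}\,Z(s,\lambda)^{-1}=Z(t,\lambda)Z(s,\lambda)^{-1}\to I .$$
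Choose three noncritical rays that cut the plane into angles smaller than $\pi$. By the Phragmén–Lindelöf principle, $T$ is bounded in each angle. By Liouville's theorem, $T\equiv I$.

In particular, $U_0=U(\cdot,0)$ is constant on the level sets of $\rho$, so $U_0=\hat U\circ\rho$. The matrix $\hat U$ is invertible. It is continuous because $\rho:[0,1]\to J$ is a quotient map. Since $Q=U_0'U_0^{-1}$, Lemma 4 applied entrywise gives (5) with
$$F(\xi)=\int_0^\xi(d\hat U)\,\hat U^{-1}.$$

So each of the six conditions in Theorem 1 implies (5) with continuous $F$, and we assume this from now on. The matrix $F$ has zero diagonal, and it has bounded variation by Lemma 4.

**Step 2. Reduction to $J$.**

Consider the equation
$$\hat Z(\xi)=\hat Z(0)+\lambda\int_0^\xi[\Lambda,\hat Z]\,d\eta+\int_0^\xi(dF)\,\hat Z,\qquad\xi\in J.\tag{14}$$
Let $r:[0,1]\to J$ be the inverse of the function $\xi\mapsto\xi-\alpha+\operatorname{Var}_{[\alpha,\xi]}F$, rescaled to have range $[0,1]$. Then $r$ is an increasing homeomorphism, and both $r$ and $F\circ r$ are Lipschitz.

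The substitution $\xi=r(y)$ turns (14) into an equation of the form (2), with coefficients $r'\Lambda$ and $(F\circ r)'$. In particular, (14) has exactly one continuous solution for each value of $\hat Z(0)$.

By Lemma 4, $Z=\hat Z\circ\rho$ solves the original equation (2). Since $Z(0)=\hat Z(0)$ is arbitrary, all solutions of (2) arise this way.

Composition with $\rho$ preserves uniform norms. The coefficients in (3) are successive uniform limits of functions of $\rho$, so they have the form $R_m=\hat R_m\circ\rho$. Thus (2) has a (holomorphic) expansion in a set $\Omega$ if and only if (14) has one, and $\varepsilon(\lambda)$ is the same for both.

**Step 3. The criterion for (14).**

Fix $\Gamma$, and number the $\omega_j$ so that $\operatorname{Re}\lambda\omega_1>\dots>\operatorname{Re}\lambda\omega_N$ in $\Gamma$. Then
$$\operatorname{Re}\lambda(\omega_j-\omega_k)\le\kappa|\omega_j-\omega_k|\qquad(j>k,\ \lambda\in\Gamma^\kappa).$$
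Since $r$ is increasing, the reparametrized equation satisfies (D) in $\Gamma^\kappa$. Let $\hat{\mathcal K}_\lambda$ denote the operator $\mathcal K_\lambda$ for the constant matrix $\Lambda$ on the interval $J$.

We claim that, for unbounded $\Omega\subset\Gamma^\kappa$, equation (14) has an expansion of order $n$ in $\Omega$ if and only if
$$F\in C^n(J)\quad\text{and}\quad\|\hat{\mathcal K}_\lambda F^{(n)}\|\to0\ \text{ in }\Omega,\tag{15}$$
and that the expansion is then holomorphic.

For $n=0$ this is Theorem 2, since $G=\text{const}-F\circ r$.

For $n\ge1$, an expansion gives $dF=-[\Lambda,\hat R_1]\,d\xi$ by (6). So either side of the claim implies $F\in C^1$. Then (14) is itself an equation (2) on $J$, with $A=\Lambda$ and $Q=F'$. The claim follows from Theorem 3(a), which holds on any compact interval.

**Step 4. Conclusion.**

In both parts, (b)⇒(a) is trivial.

In a closed sector without critical rays, $\Lambda$ satisfies (S). So the second condition in (15) holds automatically, by Lemma 1(v). This proves Part II.

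For $j\ne k$, the $(j,k)$ entry of $\hat{\mathcal K}_\lambda F^{(n)}$ has norm $k_f(\mu)$, where
$$f=F_{jk}^{(n)},\qquad \mu=\lambda(\omega_{\min(j,k)}-\omega_{\max(j,k)}).$$
On $\Gamma^\kappa$, $\operatorname{Re}\mu$ is bounded below. So Lemma 3 gives I(c)⇒I(b).

Finally, assume I(a). Apply (15) on the two rays $\lambda(\omega_j-\omega_k)=-i\tau$, $\pm\tau>0$. There the $(j,k)$ entry has norm at least $\frac12\Phi_f(\tau)$, whichever endpoint is used. Hence $f\in\mathcal R(J)$, which is I(c). ∎

The proof also shows that the same coefficients $R_m=\hat R_m\circ\rho$ serve in all sectors. For $n\ge1$ they are given by (12) on $J$, with $A=\Lambda$ and $Q=F'$.

## 5. Proof of Theorem 4

We work with (14) in either closed half-plane $\pm\operatorname{Re}\lambda\ge0$, and let $G$ be the matrix (7) for this equation. We first show that
$$\|\hat{\mathcal K}_\lambda G\|=\|\hat{\mathcal K}_\lambda F^{(n)}\|+O(|\lambda|^{-1}).\tag{16}$$
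For $n=0$ this is clear.

For $n\ge1$ put $p=F_{12}'$ and $q=F_{21}'$, and let $(u_m,v_m)^T$ be the first column of $\hat R_m$. Then
$$v_1=q,\qquad u_m'=pv_m,\qquad v_{m+1}=-v_m'+qu_m .$$
These are the formulas of [5] in the variable $\xi$. We have $q\in C^{n-1}$ and $u_m\in C^{n-m+1}$.

Put $h=G_{21}-(-1)^{n-1}q^{(n-1)}$. The recursion and the Leibniz rule give
$$h'=-\sum_{m=1}^n(-1)^{n-m}(qu_m)^{(n-m)}=(-1)^nu_1q^{(n-1)}+h_1,\qquad h_1\in C^1 .$$
Let $\mathcal K$ be the $(2,1)$ component of $\hat{\mathcal K}_\lambda$. By (15) and Lemma 1(ii), (iv), we have $\|\mathcal K(h')\|=O(1)$. By the definition of the integral, $\mathcal K(h')$ equals $-\lambda\mathcal Kh$ plus bounded boundary terms. So $\|\mathcal Kh\|=O(|\lambda|^{-1})$. The $(1,2)$ entry is treated in the same way, and (16) follows.

By (13), $\|\hat{\mathcal K}_{i\tau}F^{(n)}\|$ lies between $\Psi(\tau)/2$ and $\Psi(\tau)$, where
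$$\Psi(\tau)=\max\big(\Phi_{F_{12}^{(n)}}(-\tau),\ \Phi_{F_{21}^{(n)}}(\tau)\big).$$

(a) Necessity follows from (8) and (16). Conversely, let $\Psi(\tau)=O(|\tau|^{-\theta})$. Each entry of $(1\pm\lambda)^\theta(\hat{\mathcal K}_\lambda F^{(n)})(\xi)$ is holomorphic and of polynomial growth in the half-plane $\pm\operatorname{Re}\lambda\ge0$. It is bounded on the imaginary axis, uniformly in $\xi$. By the Phragmén–Lindelöf principle, the same bound holds in the half-plane. Now apply (8) and (16).

(b) By (8) and (16), $\varepsilon(i\tau)$ is square integrable near $\pm\infty$ exactly when $\Phi_f\in L_2(\mathbb R)$ for both off-diagonal entries $f$ of $F^{(n)}$.

The Carleson–Hunt theorem [13] states that $g\mapsto\sup_{s,t}\big|\int_s^te^{i\tau\xi}g(\xi)\,d\xi\big|$ is bounded on $L_2(\mathbb R)$. So $f\in W_2^1(J)$ implies $\Phi_f\in L_2$.

Conversely, extend $f$ continuously by constants outside $J$. The Fourier transform of its distributional derivative is $\int_Je^{i\tau\xi}df$, which is dominated by $\Phi_f$. If $\Phi_f\in L_2$, Plancherel's theorem gives $f\in W_2^1(J)$. ∎

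## 6. The class $\mathcal R$ and examples

**Proposition.**

(a) *A continuous function $f$ of bounded variation lies in $\mathcal R(J)$ if and only if $df$ is a Rajchman measure, that is, $\int_Je^{i\tau\xi}df\to0$ as $\tau\to\pm\infty$. In particular, $\mathcal R(J)$ contains all AC functions.*

(b) *Let $W(\xi)=\sum_{k\ge0}2^{-k}\cos(2\pi2^k\xi)$. Then $W\notin\mathcal R[0,1]$, but $W((1+\xi)^2)\in\mathcal R[0,1]$.*

*Proof.* (a) Necessity is clear. Sufficiency is a classical argument about Rajchman measures. Let $\nu=df$. The functions $\psi\in L_1(|\nu|)$ with $\int e^{i\tau\xi}\psi\,d\nu\to0$ form a closed subspace. It contains all exponentials $e^{i\sigma\xi}$, $\sigma\in\mathbb R$, so it is the whole space.

These functionals have norm at most $1$, so the convergence is uniform on compact subsets of $L_1(|\nu|)$. Since $\nu$ has no atoms, the indicators of subintervals of $J$ form a compact set.

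(b) For $\tau=2\pi2^k$ we have $\int_0^1e^{i\tau\xi}dW=-\pi i$. So $W\notin\mathcal R$.

Now let $f_k(\xi)=2^{-k}\cos(2\pi2^k(1+\xi)^2)$, so that
$$f_k'=-4\pi(1+\xi)\sin(2\pi2^k(1+\xi)^2).$$
The phases $\varphi=\tau\xi\pm2\pi2^k(1+\xi)^2$ satisfy $|\varphi''|=4\pi2^k$. Van der Corput's lemma [14, Ch. VIII] states that
$$\Big|\int_s^te^{i\varphi}\psi\,d\xi\Big|\le C(\min|\varphi''|)^{-1/2}\big(\|\psi\|+\|\psi'\|_{L_1}\big).$$
It gives $\Phi_{f_k}(\tau)\le C2^{-k/2}$ for all $\tau$. Each $\Phi_{f_k}$ tends to $0$ by (a). Hence $\Phi_{\sum f_k}\le\sum_k\Phi_{f_k}\to0$ by dominated convergence. ∎

In Examples 1 and 2, let $N=2$, $A=\operatorname{diag}(\frac12,-\frac12)$, $b_{11}=b_{22}=0$ and $n\ge1$. Let $b_{12}^{(n-1)}=b_{21}^{(n-1)}=f$ be continuous. By Theorem 1, an expansion of order $n$ exists in every closed sector that avoids the imaginary half-axes. It exists in the half-planes exactly when $f\in\mathcal R[0,1]$.

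**Example 1 (no $n$-th derivative at any point).** The function $f(x)=W((1+x)^2)$ is nowhere differentiable, by Hardy's theorem [15]. Yet the half-plane expansion of order $n$ exists. For $f=W$, which is Hölder continuous of every order less than $1$, it does not exist.

**Example 2 (dependence on arithmetic).** Let $f$ be the Cantor function of the symmetric Cantor set with dissection ratio $\vartheta\in(0,\frac12)$. By Salem's theorem [16], $df$ is a Rajchman measure if and only if $1/\vartheta$ is not a Pisot number. So the half-plane expansion of order $n$ exists for $\vartheta=2/5$ and does not exist for $\vartheta=1/3$.

**Example 3 (a turning point).** Let $N=2$ and $a_1-a_2=2x-1$, so that $\rho=x^2-x$. Then (5) means that $Q(1-x)=-Q(x)$ a.e. In that case $F$ is AC, as one sees on the monotone branch $x\ge\frac12$. So expansions of order $0$ exist in both half-planes if and only if $Q$ is odd about $x=\frac12$.

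**Example 4 (arbitrary weights).** Assume (H), with $w$ as irregular as we like. Let $B=w\cdot(P\circ\rho)$, where $P\in C^\infty(J)$ has zero diagonal. Then (5) holds with $F'=P$. So expansions of every order exist in every $\Gamma^\kappa$, even if $w$ is unbounded and changes sign on every subinterval.
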